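\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[centering]{geometry}
\usepackage{tcolorbox}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Empirical marginals under the Marchenko--Pastur condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

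\begin{abstract}
Let $X$ be an isotropic random vector in $\R^d$, and take $m$ independent copies of $X$, with $m$ proportional to $d$. We show that concentration of quadratic forms, the condition behind the Marchenko--Pastur law, determines exactly how far the empirical marginals $F_{m,x}$ can be from the true marginals $F_x$. If the sample points have length $O(\sqrt d)$, then for every $A\subset S^{d-1}$ and $1\le p<2$,
\[
\sup_{x\in A}\W_p(F_{m,x},F_x)=\frac{\E\sup_{x\in A}\inr{G,x}}{\sqrt m}+o(1),
\]
where $G$ is the standard gaussian vector. For $1<p<2$ the condition is also necessary. For $A=S^{d-1}$ the formula extends to $p=2$ when $X$ is log-concave or has iid coordinates with four moments. This lifts the Bai--Yin theorem from the second moment of the marginals to their entire distribution.

These facts follow from a universality principle that needs neither convexity nor approximately gaussian marginals: apart from a component that takes only $\exp(o(d))$ values, every direction sees the sample as a gaussian one.
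\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an isotropic random vector in $\R^d$, that is, a centred vector with identity covariance. Let $\Gamma$ be the matrix whose rows are $m$ independent copies $X_1,\dots,X_m$ of $X$. For $x\in S^{d-1}$ the coordinates of $\Gamma x$ form a sample of $\inr{X,x}$. Write $F_x$ for the distribution of $\inr{X,x}$ and $F_{m,x}$ for the empirical distribution of that sample. The two are close if $x$ is fixed and $m$ is large. When $m$ is proportional to $d$, however, one can inspect the sample and then pick a direction in which they differ. The size of that difference measures how much of $X$ the sample has preserved.

For the second moment the answer is classical. By the Bai--Yin theorem \cite{BY,YBK}, if $X$ has iid coordinates with a finite fourth moment, then
\begin{equation}\label{eq:BY}
\sup_{x\in S^{d-1}}\left|\frac{\|\Gamma x\|_2}{\sqrt m}-1\right|=\sqrt{\frac dm}+o(1).
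\end{equation}
Bartl and Mendelson proposed to study the whole distribution of the coordinates of $\Gamma x$, uniformly over an arbitrary set $A\subset S^{d-1}$. A natural way of doing so is through the Wasserstein distances
\[
\W_p(F,H)=\left(\int_0^1|F^{-1}(u)-H^{-1}(u)|^p\,du\right)^{1/p}.
\]
For the standard gaussian vector $G$ and symmetric $A$, they showed in \cite{BMemp} that $\sup_{x\in A}\W_2(F_{m,x},F_x)$ is at most $\sqrt{\gamma_1(A)/m}$ up to logarithmic factors, where $\gamma_1$ is Talagrand's functional. This was deduced from a uniform Dvoretzky--Kiefer--Wolfowitz (DKW) inequality, which fails for general subgaussian vectors; see \cite[Section 1.4]{BMemp} and \cite{BMdkw}.

For $A=S^{d-1}$, the estimates on $\W_2$ in \cite{BMstr} are of order $(d/m)^{1/4}$ under moment assumptions and $\sqrt{d/m}\log^2(m/d)$ for log-concave vectors. It is pointed out there that sharp bounds for subsets of the sphere are missing. Put
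\[
w(A)=\E\sup_{x\in A}\inr{G,x}.
\]
The recent article \cite{BMmar} gives the bound $C(w(A)+\log^2m)/\sqrt m$ on $\W_1$ for subgaussian vectors, and covers other classes too; see also Boedihardjo \cite{Boe}.

When $m$ is proportional to $d$ the unspecified constants in these estimates matter, since the quantities involved are of order one. In the gaussian case the exact value is accessible. Montanari and Zhou \cite{MZ} used Gordon's min--max inequality to show that the limiting empirical marginals have $\W_2$-radius exactly $\sqrt{d/m}$ around the gaussian law. For a general set $A$ the same tool leads to $w(A)/\sqrt m$.

In asymptotic statements, $X$, $m$ and the non-empty deterministic set $A$ depend on $d$. We let $d\to\infty$ with $m/d\to\alpha\in(0,\infty)$, and $o(1)$ denotes a quantity that tends to zero in probability.

\begin{tcolorbox}
\begin{question}\label{qu:main}
For which isotropic random vectors is it true that, for every $A\subset S^{d-1}$,
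\begin{equation}\label{eq:law}
\sup_{x\in A}\W_p(F_{m,x},F_x)=\frac{w(A)}{\sqrt m}+o(1)\ ?
\end{equation}
\end{question}
\end{tcolorbox}

\subsection{The Marchenko--Pastur condition}

Set
\[
\Theta(X)=\frac1d\sup_P\,\E\left|\,\|PX\|_2^2-\tr P\,\right|,
\]
where the supremum is over all orthogonal projections of $\R^d$. The condition
\begin{equation}\tag{MP}
\Theta(X)\to0
\end{equation}
comes from spectral theory. It implies the Marchenko--Pastur law for $\frac1m\Gamma^*\Gamma$ \cite{BZ,PP}, and Yaskov \cite{Yas} showed that it is equivalent to the validity of that law for $X$ and its orthogonal projections. For $p>1$ we also have to exclude very long rows, since one such row can make $\W_p$ large. We do so by assuming that for some constant $B$,
\begin{equation}\tag{T}
\E\|X\|_2^2\,1_{\{\|X\|_2>B\sqrt d\}}\to0 .
\end{equation}

Although (MP) involves only quadratic forms, it answers Question \ref{qu:main}.

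\begin{tcolorbox}
\begin{theorem}\label{thm:main}
Let $X$ be isotropic and let $m/d\to\alpha\in(0,\infty)$.
\begin{enumerate}[(a)]
\item If \textup{(MP)} holds, then \eqref{eq:law} is true for $p=1$ and every $A$. If \textup{(T)} holds as well, then \eqref{eq:law} is true for every $1\le p<2$ and every $A$.
\item Suppose that \textup{(T)} holds and that for some $1<p<2$ the inequality `$\le$' in \eqref{eq:law} is true for every $A$. Then \textup{(MP)} holds.
\end{enumerate}
\end{theorem}
\end{tcolorbox}

Both conditions are satisfied by all isotropic log-concave vectors and by vectors with iid coordinates that have four moments (see Proposition \ref{prop:examples}). The marginals $F_x$ need not be close to gaussian and may have atoms.

\begin{remark}\label{rem:sharp}
The range $p<2$ is optimal. Let $X$ be uniform in $\{-1,1\}^d$ and let $A=d^{-1/2}\{-1,1\}^d$, so that $w(A)=\sqrt{2d/\pi}$. For $x=X_1/\sqrt d$ the first coordinate of $\Gamma x$ is $\sqrt d$, while $F_x$ is subgaussian. Hence $\W_2(F_{m,x},F_x)\ge\sqrt{d/m}-o(1)$, and \eqref{eq:law} fails for $p=2$.

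Some relation between $m$ and $d$ is needed too. For the same $X$ and $A=\{e_1,\dots,e_d\}$ the left-hand side of \eqref{eq:law} is at most $2$, whereas $w(A)$ is of order $\sqrt{\log d}$.
\end{remark}

\subsection{The coordinate structure of $\Gamma(A)$}

Behind the upper bound in \eqref{eq:law} is a description of the vectors $\Gamma x$ themselves. Define $\lambda^x\in\R^m$ by
\[
\lambda^x_i=m\int_{(i-1)/m}^{i/m}F_x^{-1}(u)\,du,
\]
and let $\Lambda_x$ be the set of all rearrangements of $\lambda^x$. We measure errors in the metric
\[
\rho(y,y')=\frac1m\sum_{i=1}^m\min\{|y_i-y_i'|,1\}.
\]

\begin{tcolorbox}
\begin{theorem}\label{thm:structure}
For every $\eps>0$ there are $\delta,c>0$ with the following property. Let $X$ be isotropic, with $\Theta(X)\le\delta$ and $d\ge1/\delta$. Let $m\ge\eps d$ and $A\subset S^{d-1}$. Then with probability at least $1-\exp(-cm)$, for every $x\in A$,
\[
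\dist_\rho\big(\Gamma x,\ \Lambda_x+w(A)B_2^m\big)\le\eps .
\]
\end{theorem}
\end{tcolorbox}

Thus, up to a small error, $\Gamma x$ is a rearrangement of the true quantiles plus a vector of Euclidean length at most $w(A)$. One consequence is that Gordon's theorem on escape through a mesh \cite{Gor} keeps its sharp constant far outside the gaussian setting. For this we need the squares of the marginals to be uniformly integrable:
\begin{equation}\tag{U}
\lim_{M\to\infty}\ \sup_d\sup_{x\in S^{d-1}}\E\,(|\inr{X,x}|-M)_+^2=0 .
\end{equation}

\begin{corollary}\label{cor:escape}
If \textup{(MP)} and \textup{(U)} hold and $m/d\to\alpha\in(0,\infty)$, then for every $A\subset S^{d-1}$,
\[
\inf_{x\in A}\frac{\|\Gamma x\|_2}{\sqrt m}\ge1-\frac{w(A)}{\sqrt m}-o(1).
\]
\end{corollary}

\subsection{A Bai--Yin theorem for distributions}

The obstruction in Remark \ref{rem:sharp} disappears when $A$ is the whole sphere. Let $\Gamma_I$ be the submatrix formed by the rows in $I$. Consider the condition that for every $\eps>0$ there is $\eta>0$ for which
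\begin{equation}\tag{R}
\P\Big(\max_{|I|\le\eta m}\|\Gamma_I\|_{\rm op}^2\le(1+\eps)d\Big)\to1 .
\end{equation}

\begin{tcolorbox}
\begin{theorem}\label{thm:BY}
Assume \textup{(MP)} and \textup{(U)}, and let $m/d\to\alpha\in(0,\infty)$. Then
\begin{equation}\label{eq:SW2}
\sup_{x\in S^{d-1}}\W_2(F_{m,x},F_x)=\sqrt{\frac dm}+o(1)
\end{equation}
if and only if \textup{(R)} holds.
\end{theorem}
\end{tcolorbox}

\begin{proposition}\label{prop:examples}
Isotropic log-concave vectors satisfy \textup{(MP)}, \textup{(U)}, \textup{(T)} and \textup{(R)}. If the coordinates of $X$ are independent copies of a fixed random variable with mean zero and variance one, then \textup{(MP)} and \textup{(U)} hold. If that variable has a finite fourth moment, then \textup{(T)} and \textup{(R)} hold as well.
\end{proposition}

Since $\big|\,\|\Gamma x\|_2/\sqrt m-1\big|\le\W_2(F_{m,x},F_x)$, equation \eqref{eq:SW2} contains the upper bound in \eqref{eq:BY} and its log-concave version, due to Chafa\"i and Tikhomirov \cite{CT}. It shows that the entire distribution deviates by no more than its $L_2$ norm already does. In particular, for these ensembles and in this regime the true value is $\sqrt{d/m}$, with no logarithm and no fourth root.

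\subsection{A universality principle}

Let $\GG$ be an $m\times d$ matrix with iid standard gaussian entries, independent of $\Gamma$. One cannot simply replace $\Gamma$ by $\GG$, because the marginals of $X$ need not be gaussian. We show that this is the only obstacle, and that it is confined to a set of negligible entropy.

Call a family $(\Psi_x)_{x\in A}$ of real functions on $\R^m$ \emph{admissible} if each $\Psi_x$ is $1$-Lipschitz with respect to $\rho$ and $\sup_{x\in A}\Psi_x(0)<\infty$. No regularity in $x$ is required.

\begin{tcolorbox}
\begin{theorem}\label{thm:universal}
For every $\eps>0$ there are $\delta,c>0$ with the following property. Let $X$ be isotropic, with $\Theta(X)\le\delta$ and $d\ge1/\delta$. Then there is a map $\pi\colon S^{d-1}\to B_2^d$ that takes at most $\exp(\eps d)$ values and satisfies the following. Put
\[
\widetilde\Gamma(x)=\Gamma\pi x+\GG(x-\pi x).
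\]
For every $m\ge\eps d$, every $A\subset S^{d-1}$ and every admissible family, with probability at least $1-\exp(-cm)$,
\[
\Big|\sup_{x\in A}\Psi_x(\Gamma x)-\sup_{x\in A}\Psi_x\big(\widetilde\Gamma(x)\big)\Big|\le\eps .
\]
If in addition $\W_1(F_x,N(0,1))\le\delta$ for every $x\in A$, then the same is true with $\GG x$ in place of $\widetilde\Gamma(x)$.
\end{theorem}
\end{tcolorbox}

For the discrete cube one should think of $\pi x$ as the large coordinates of $x$. A general vector has no preferred coordinates, and finding $\pi$ is the main point of the proof. The gaussian law is characterized by the vanishing of
\[
b(\xi)=\E\,(X-i\xi)e^{i\inr{X,\xi}} .
\]
Under (MP) this vector field need not be small. However, we prove in Section \ref{sec:regularity} that the image of any fixed ball under $b$ has mean-width $o(\sqrt d)$. That splits the sphere into $\exp(o(d))$ cells, inside each of which the increments of $x\mapsto\inr{X,x}$ are approximately gaussian.

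\begin{remark}
Theorem \ref{thm:universal} applies to the uniform DKW statistic studied in \cite{BMemp,BMdkw} whenever the marginals have densities bounded by a constant $D$. Indeed, for $0<r\le1$ let $\phi_t$ be the function that decreases linearly from $1$ to $0$ on $[t,t+r]$ and is constant on either side. Put
\[
\Psi_x(y)=r\sup_t\Big|\frac1m\sum_{i=1}^m\phi_t(y_i)-\E\phi_t(\inr{X,x})\Big| .
\]
This family is admissible, and $\Psi_x(y)/r$ is within $Dr$ of the Kolmogorov distance between $F_x$ and the empirical distribution of $y$.
\end{remark}

Let us compare these results with earlier work on universality. For matrices with independent entries see Oymak and Tropp \cite{OT} and Han and Shen \cite{HS}. For dependent coordinates, El Karoui \cite{EK} and Abbasi, Salehi and Hassibi \cite{ASH} use concentration of quadratic forms to analyse convex programs. The closest result that we know of is due to Montanari and Saeed \cite{MS}; see also \cite{HL}. It allows non-convex objectives, but assumes that the marginals are asymptotically gaussian on a symmetric convex set containing the parameters. A conditionally gaussian model was introduced in \cite{WHLFM} for random features in the quadratic regime, using their Hermite expansion. To our knowledge, it was not known that such a model exists for every vector satisfying (MP).

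Several ideas in the proofs are borrowed. The row-by-row replacement with a polynomial approximation of the logarithm follows \cite{MS}. The use of Gordon's inequality is in the spirit of \cite{MZ}. The packing argument in Lemma \ref{lem:width} adapts the standard proof of the dual Sudakov inequality \cite{LT}. The role of a gradient with small mean-width is familiar from the work of Chatterjee and Dembo \cite{CD} and Eldan \cite{Eld}. Lemma \ref{lem:tails} rests on the PAC-Bayesian margin argument of \cite{LS}.

Our errors are additive and come with no useful rate. The results therefore do not replace the non-asymptotic bounds of \cite{BMemp,BMstr,BMmar} when $w(A)$ is much smaller than $\sqrt m$.

\vspace{0.5em}
As for \emph{notation}, $C$ and $c$ are positive constants that may change from line to line, and their dependence on parameters is indicated. For $y\in\R^m$ let $\mu_y$ be the empirical distribution of its coordinates and put $|y|_p=(\frac1m\sum_i|y_i|^p)^{1/p}$. Thus $\rho(y,y')\le|y-y'|_1\le|y-y'|_2$. Also, $\W_p(\mu_y,\mu_{y'})$ is the minimum of $|y-y''|_p$ over the rearrangements $y''$ of $y'$. We write $[t]_M=\max\{-M,\min\{t,M\}\}$ and apply this map to vectors coordinatewise. The pairing $\inr{\cdot,\cdot}$ is extended bilinearly to complex vectors.

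\section{Preliminaries}

We use four standard facts, which can be found in \cite{BLM,LT}.
\begin{enumerate}[(i)]
\item \emph{Bounded differences.} Suppose that a function of $m$ independent variables changes by at most $1/m$ when one of them is changed. Then it deviates from its mean by more than $\kappa$ with probability at most $2\exp(-2\kappa^2m)$.
\item \emph{The gaussian Poincar\'e inequality:} $\operatorname{Var}f(G)\le\E\|\nabla f(G)\|_2^2$.
\item \emph{The dual Sudakov inequality.} A subset of $B_2^d$ that is $r$-separated in a seminorm $\|\cdot\|$ has at most $\exp(C(\E\|G\|/r)^2)$ elements.
\item \emph{Symmetrization and contraction.} If $Y_1,\dots,Y_m$ are independent copies of a random vector $Y$, then
\begin{equation}\label{eq:contraction}
\E\sup_{v\in B_2^d}\frac1m\sum_{i=1}^m|\inr{Y_i,v}|\le\sup_{v\in B_2^d}\E|\inr{Y,v}|+2\sqrt{\frac{\E\|Y\|_2^2}{m}} .
\end{equation}
\end{enumerate}

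The first lemma allows one to pass from $\rho$ to $\W_p$. Set
\[
\tau_p(M)=\sup_{x\in S^{d-1}}\|(|\inr{X,x}|-M)_+\|_{L_p} .
\]
By isotropy $\tau_p(M)\le M^{1-2/p}$ for $p<2$, and (U) says that $\tau_2(M)\to0$ uniformly in $d$.

\begin{lemma}\label{lem:clip}
Let $1\le p\le2$, $M\ge1$, $x\in S^{d-1}$ and $\lambda\in\Lambda_x$. Then
\[
|\lambda-[\lambda]_M|_p\le\tau_p(M)\quad\text{and}\quad\W_p(\mu_\lambda,F_x)\le2Mm^{-1/p}+2\tau_p(M).
\]
Moreover, if $y,u\in\R^m$ and $\rho(y,\lambda+u)\le\eps$, then
\begin{equation}\label{eq:clip}
\big|[y]_M-[\lambda]_M\big|_p\le|u|_2+2M\eps^{1/p}.
\end{equation}
\end{lemma}
\begin{proof}
The first estimate is Jensen's inequality. For the second, write $F_x^{-1}$ as $[F_x^{-1}]_M$ plus a remainder whose $L_p$ norm is at most $\tau_p(M)$. Averaging over the intervals $(\frac{i-1}m,\frac im]$ is a contraction in $L_p$. It changes the monotone function $[F_x^{-1}]_M$ by at most $2Mm^{-1/p}$, because the oscillations on these intervals add up to at most $2M$. Finally, \eqref{eq:clip} follows from
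\[
|[y_i]_M-[\lambda_i]_M|\le|u_i|+2M\min\{|y_i-\lambda_i-u_i|,1\}.\qedhere
\]
\end{proof}

Next we show that the large coordinates of $\Gamma x$ are negligible when $p<2$.

\begin{lemma}\label{lem:tails}
Let $m/d\to\alpha\in(0,\infty)$. Assume either that $1\le p<2$ and \textup{(T)} holds, or that $p=1$ and \textup{(MP)} holds. Then for every $\eps>0$ and all sufficiently large $M$,
\[
\limsup_{d\to\infty}\P\Big(\sup_{x\in B_2^d}\big|\Gamma x-[\Gamma x]_M\big|_p>\eps\Big)\le\eps .
\]
\end{lemma}
\begin{proof}
Let $Y=X1_{\{\|X\|_2\le B\sqrt d\}}$, with $B=2$ in the second case, and define $Y_i$ accordingly. Fix $t\ge2$ and put
\[
N_t(v)=|\{i:|\inr{Y_i,v}|>t\}|,\qquad q_t(v)=\P(|\inr{Y,v}|>t),\qquad s=\frac t{4B\sqrt{d\log t}} .
\]
Let $Z$ be an independent standard gaussian vector and let $x\in B_2^d$. By the symmetry of $Z$ we have $\E_ZN_t(x+sZ)\ge N_t(x)/2$. By Chebyshev's inequality and the gaussian tail bound,
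\[
\E_Zq_t(x+sZ)\le\P(|\inr{Y,x}|>t/2)+\P(s|\inr{Y,Z}|>t/2)\le6/t^2 .
\]
The law of $x+sZ$ has relative entropy at most $1/(2s^2)$ with respect to that of $sZ$. So the variational formula for entropy gives, for all $x\in B_2^d$ at once,
\[
\E_Z(N_t-2mq_t)(x+sZ)\le\frac1{2s^2}+\log\E_Z\exp\big((N_t-2mq_t)(sZ)\big).
\]
Since $\E\exp(N_t(v)-2mq_t(v))\le1$ for every $v$, the last term has non-positive expectation. Hence
\[
\E\sup_{x\in B_2^d}\frac{N_t(x)}m\le\frac{24}{t^2}+\frac{16B^2d\log t}{mt^2}.
\]
Integrating against $p\,t^{p-1}dt$ over $(M,\infty)$ proves the lemma for the matrix with rows $Y_i$.

Under (T) that matrix equals $\Gamma$ with probability tending to one. Under (MP) with $B=2$ we have $\P(X\ne Y)\le\Theta(X)$ and $\E\|X-Y\|_2^2\le2\Theta(X)d$. Therefore \eqref{eq:contraction}, applied to $X-Y$, shows that the remaining rows contribute $o(1)$ when $p=1$.
\end{proof}

The last tool is a form of Gordon's inequality. Here $g$ is a standard gaussian vector in $\R^m$.

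\begin{lemma}\label{lem:gordon}
Let $V\subset2B_2^d$ and let $S\subset V\times\R^m$ be non-empty. Then
\[
\E\inf_{(v,y)\in S}\|\GG v-y\|_2\ \ge\ \E\inf_{(v,y)\in S}\big\|\,\|v\|_2\,g-y\big\|_2-w(V)-1 .
\]
\end{lemma}
\begin{proof}
By separability we may assume that $S$ is finite. Let $\gamma$ be a standard gaussian variable, and take $\GG,\gamma,g,G$ to be independent. For $(v,y)\in S$ and $u\in S^{m-1}$ consider
\[
\inr{\GG v,u}+\gamma\|v\|_2\qquad\text{and}\qquad\|v\|_2\inr{g,u}+\inr{G,v}.
\]
The covariance of the first process minus that of the second is
\[
(\|v\|_2\|v'\|_2-\inr{v,v'})(1-\inr{u,u'}),
\]
which is non-negative and vanishes when $v=v'$. Subtract $\inr{y,u}$ from both processes. Gordon's comparison theorem \cite[Corollary 3.13]{LT} states that under these conditions $\min_{(v,y)}\max_u$ of the first stochastically dominates that of the second. Thus
\[
\E\min_{S}\big(\|\GG v-y\|_2+\gamma\|v\|_2\big)\ge\E\min_{S}\big(\big\|\,\|v\|_2\,g-y\big\|_2+\inr{G,v}\big),
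\]
and it remains to note that $2\,\E\gamma_+\le1$.
\end{proof}

\section{The non-gaussian part has small entropy}\label{sec:regularity}

Put
\[
\chi(\xi)=\E e^{i\inr{X,\xi}},\qquad R(\xi)=e^{\|\xi\|_2^2/2}\chi(\xi),\qquad b(\xi)=\E\,(X-i\xi)e^{i\inr{X,\xi}} .
\]
Then $\nabla R(\xi)=ie^{\|\xi\|_2^2/2}b(\xi)$. By isotropy and Bessel's inequality,
\begin{equation}\label{eq:bessel}
\|\E XY\|_2\le\|Y\|_{L_2}\quad\text{for every complex random variable }Y,
\end{equation}
and in particular $\|b(\xi)\|_2\le1+\|\xi\|_2$. Given $K\ge1$, define a seminorm on $\R^d$ by
\[
\|v\|_b=\sup_{\|\xi\|_2\le K}|\inr{b(\xi),v}| .
\]
The following lemma is the heart of the paper.

\begin{lemma}\label{lem:width}
For every $K\ge1$ and $\theta>0$ there is $\delta>0$ such that if $\Theta(X)\le\delta$ and $d\ge1/\delta$, then $\E\|G\|_b\le\theta\sqrt d$.
\end{lemma}
\begin{proof}
Let $L\ge1$ be chosen later, set $t=L/\sqrt d$, and let $Z$ be a standard gaussian vector independent of $X$. We show that $b(\xi)$ can be recovered from the noisy observation $\xi+tZ$. Such an observation carries little information when $L$ is large, so $b$ takes few essentially different values.

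\vspace{0.5em}\noindent
\emph{Step 1: the derivative of $b$.}
For a real random variable $h$ with $|h|\le1$, the symmetric matrix $S_h=\E\,h\,(X\otimes X-{\rm Id})$ has operator norm at most $2$. Let $P_+$ and $P_-$ be its positive and negative spectral projections. Its trace norm is
\[
\tr(P_+S_h)-\tr(P_-S_h)\le\sum_{\pm}\E\big|\,\|P_\pm X\|_2^2-\tr P_\pm\big|\le2\delta d .
\]
Hence $\|S_h\|_{\rm HS}^2\le4\delta d$. The Jacobian of $b$ is
\[
Db(\zeta)=i\,\E\,e^{i\inr{X,\zeta}}(X\otimes X-{\rm Id})+\zeta\otimes\E Xe^{i\inr{X,\zeta}} .
\]
Treating real and imaginary parts separately and using \eqref{eq:bessel}, we get $\|Db(\zeta)\|_{\rm HS}^2\le16\delta d+2\|\zeta\|_2^2$ for every $\zeta\in\R^d$. For $\|\xi\|_2\le K$, the Poincar\'e inequality then gives
\begin{equation}\label{eq:var}
\E\big\|b(\xi+tZ)-\E b(\xi+tZ)\big\|_2^2\le\frac{L^2}d\big(16\delta d+2K^2+2L^2\big)\le C(K,L)\,\delta .
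\end{equation}

\vspace{0.5em}\noindent
\emph{Step 2: the effect of smoothing.}
Integrating first with respect to $Z$,
\[
\E b(\xi+tZ)=\E\,\big((1+t^2)X-i\xi\big)e^{i\inr{X,\xi}}e^{-t^2\|X\|_2^2/2}.
\]
The variable $U=e^{-t^2\|X\|_2^2/2}-e^{-L^2/2}$ satisfies $\E U^2\le\E|U|\le L^2\delta/2$. By \eqref{eq:bessel},
\[
\big\|\E b(\xi+tZ)-e^{-L^2/2}b(\xi)\big\|_2\le t^2+(1+K)L\sqrt\delta .
\]
Together with \eqref{eq:var}, this shows that for some $\tau=C(K,L)\sqrt\delta$,
\begin{equation}\label{eq:recover}
\E\big\|e^{L^2/2}b(\xi+tZ)-b(\xi)\big\|_2\le\tau\qquad\text{whenever }\|\xi\|_2\le K .
\end{equation}

\vspace{0.5em}\noindent
\emph{Step 3: packing.}
Suppose that $\xi_1,\dots,\xi_N\in KB_2^d$ and that $\|b(\xi_j)-b(\xi_l)\|_2>4\tau$ for $j\ne l$. The sets
\[
E_j=\big\{\zeta:\|e^{L^2/2}b(\zeta)-b(\xi_j)\|_2\le2\tau\big\}
\]
are disjoint, and $\P(\xi_j+tZ\in E_j)\ge1/2$ by \eqref{eq:recover}. Apply the Cauchy--Schwarz inequality to the density of $\xi_j+tZ$ with respect to the law of $tZ$. This gives
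\[
\tfrac14\le\P(\xi_j+tZ\in E_j)^2\le e^{K^2/t^2}\,\P(tZ\in E_j).
\]
Therefore $N\le4\exp(K^2d/L^2)$. For a maximal family, the points $b(\xi_j)$ form a $4\tau$-net of $b(KB_2^d)$, and they have norm at most $2K$. Thus
\[
\E\|G\|_b\le4\tau\sqrt d+CK\sqrt{\log(2N)}\le\Big(4\tau+\frac{CK^2}L+\frac{CK}{\sqrt d}\Big)\sqrt d .
\]
Choose first $L$ and then $\delta$.
\end{proof}

We can now construct the map $\pi$.

\begin{proposition}\label{prop:pi}
For every $K\ge1$ and $\eta>0$ there is $\delta>0$ such that the following holds. If $\Theta(X)\le\delta$ and $d\ge1/\delta$, there is a map $\pi\colon S^{d-1}\to B_2^d$ with at most $\exp(\eta d)$ values and the following property. Let $\pi x_1=\dots=\pi x_k=z$ and $\sum_l|s_l|\le K$. Then
\begin{equation}\label{eq:char}
\Big|\E\exp\Big(i\sum_ls_l\inr{X,x_l}\Big)-\E\exp\Big(i\sum_ls_l\big(\inr{X,z}+\inr{G,x_l-z}\big)\Big)\Big|\le\eta ,
\end{equation}
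where $G$ is independent of $X$. If in addition $\W_1(F_{x_1},N(0,1))\le\delta$, then \eqref{eq:char} also holds with $\inr{G,x_l}$ in place of $\inr{X,z}+\inr{G,x_l-z}$.
\end{proposition}
\begin{proof}
Let $J\in\mathbb N$ and $r>0$ be chosen later. Take a maximal subset of $S^{d-1}$ that is $r$-separated in $\|\cdot\|_b$. By Lemma \ref{lem:width} and the dual Sudakov inequality, it has at most $\exp(\eta d)$ elements when $\delta$ is small enough. It induces a partition of the sphere into cells, each of which is within $\|\cdot\|_b$-distance $r$ of one of these elements.

Fix a cell and its centre $x_0$. We move the centre so that it becomes almost orthogonal to the increments in the cell. The numbers
\[
a_j=\min\{\|z\|_2^2:\|z-x_0\|_b\le3^jr\},\qquad j\ge0,
\]
are non-increasing and lie in $[0,1]$. So $a_j-a_{j+1}\le1/J$ for some $j<J$. Let $z$ attain the minimum that defines $a_j$, and set $\pi x=z$ for $x$ in the cell.

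For such $x$ we have $\|x-z\|_b\le2\cdot3^jr$. Hence, for $|t|\le1$, the point $z+t(x-z)$ is within $\|\cdot\|_b$-distance $3^{j+1}r$ of $x_0$, and
\[
\|z+t(x-z)\|_2^2\ge a_{j+1}\ge\|z\|_2^2-1/J .
\]
Take $t=\pm1/(2\sqrt J)$ and recall that $\|x-z\|_2\le2$. We conclude that for every $x\in S^{d-1}$,
\begin{equation}\label{eq:two}
|\inr{\pi x,x-\pi x}|\le2/\sqrt J\qquad\text{and}\qquad\|x-\pi x\|_b\le3^Jr .
\end{equation}

Now put $s=\sum_ls_l$ and $v=\sum_ls_l(x_l-z)$, and let $\xi=sz+v=\sum_ls_lx_l$. Both $sz$ and $\xi$ belong to $KB_2^d$. Integrating $\nabla R$ along the segment between them gives
\begin{equation}\label{eq:R}
|R(\xi)-R(sz)|\le e^{K^2/2}\|v\|_b\le Ke^{K^2/2}3^Jr=:\omega .
\end{equation}
After multiplication by $e^{-\|\xi\|_2^2/2}$ this implies
\[
\big|\chi(\xi)-\chi(sz)e^{-\|v\|_2^2/2}e^{-s\inr{z,v}}\big|\le\omega ,
\]
and $|s\inr{z,v}|\le2K^2/\sqrt J$ by \eqref{eq:two}. The two expectations in \eqref{eq:char} are $\chi(\xi)$ and $\chi(sz)e^{-\|v\|_2^2/2}$. So \eqref{eq:char} follows by choosing first $J$, then $r$, and then $\delta$.

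For the last assertion, \eqref{eq:R} also gives $|R(sx_1)-R(sz)|\le\omega$, and the additional assumption gives $|R(sx_1)-1|\le Ke^{K^2/2}\delta$. Therefore
\[
|\chi(\xi)-e^{-\|\xi\|_2^2/2}|\le|R(\xi)-1|\le2\omega+Ke^{K^2/2}\delta ,
\]
which is at most $\eta$ if $r$ and $\delta$ are small enough.
\end{proof}

\section{Proof of Theorem \ref{thm:universal}}

We replace the rows of $\Gamma$ one at a time, inside a single cell. The first lemma bounds the cost of one replacement.

\begin{lemma}\label{lem:row}
For every $\beta\ge1$ and $\kappa>0$ there are $K\ge1$ and $\eta>0$ with the following property. Let $(U_x)$ and $(V_x)$ be processes indexed by a finite set $T$, with $\E U_x^2,\E V_x^2\le5$. Suppose that
\[
\big|\E e^{i\sum_xs_xU_x}-\E e^{i\sum_xs_xV_x}\big|\le\eta\qquad\text{whenever }\sum_x|s_x|\le K .
\]
Then for each $x$ the laws of $U_x$ and $V_x$ are within $\W_1$-distance $\kappa$. Moreover, for every probability vector $(\nu_x)$ and all $1$-Lipschitz functions $\phi_x\colon\R\to[-1,1]$,
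\[
\Big|\E\log\sum_x\nu_xe^{\beta\phi_x(U_x)}-\E\log\sum_x\nu_xe^{\beta\phi_x(V_x)}\Big|\le\kappa .
\]
\end{lemma}
\begin{proof}
For fixed $n$, the laws on $\R^n$ whose coordinates have second moments at most $5$ form a compact set in $\W_1$, and each is determined by its characteristic function. So by taking $K$ large and $\eta$ small we can make the laws of $(U_{x_l})_{l\le n}$ and $(V_{x_l})_{l\le n}$ as close in $\W_1$ as we like, uniformly in the processes and in $x_1,\dots,x_n$. The case $n=1$ is the first claim.

For the second, approximate the logarithm within $\kappa/3$ on $[e^{-\beta},e^\beta]$ by a polynomial, which depends only on $\beta$ and $\kappa$. The $n$-th power of $\sum_x\nu_xe^{\beta\phi_x(U_x)}$ is a convex combination of the products $\prod_{l\le n}e^{\beta\phi_{x_l}(U_{x_l})}$. Each product is a Lipschitz function of $(U_{x_l})_{l\le n}$, with a constant that depends only on $\beta$ and $n$. The same applies to $V$, and only finitely many $n$ occur.
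\end{proof}

\begin{proposition}\label{prop:cell}
For every $0<\kappa<1$ there is $\delta>0$ such that the following holds. If $\Theta(X)\le\delta$ and $d\ge1/\delta$, there is a map $\pi\colon S^{d-1}\to B_2^d$ with at most $\exp(\kappa^3d)$ values for which:
\begin{enumerate}[(a)]
\item For every $x\in S^{d-1}$, the law of $\inr{X,\pi x}+\inr{G,x-\pi x}$ is within $\W_1$-distance $\kappa$ of $F_x$.
\item If $m\ge\kappa d$, if $\pi$ is constant on $T\subset S^{d-1}$, and if $(\Psi_x)_{x\in T}$ is admissible, then
\[
\Big|\E\sup_{x\in T}\Psi_x(\Gamma x)-\E\sup_{x\in T}\Psi_x\big(\widetilde\Gamma(x)\big)\Big|\le\kappa .
\]
The same is true with $\GG x$ in place of $\widetilde\Gamma(x)$ if $\W_1(F_x,N(0,1))\le\delta$ for every $x\in T$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $r=\kappa^{3/2}/15$ and $\beta=5\kappa^{-2}\log(3/r)$. Let $K$ and $\eta\le\kappa^3$ be given by Lemma \ref{lem:row} for $\beta$ and $\kappa/5$, and let $\pi$ be the corresponding map from Proposition \ref{prop:pi}. On a set where $\pi$ equals $z$, the processes
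\[
U_x=\inr{X,x}\qquad\text{and}\qquad V_x=\inr{X,z}+\inr{G,x-z}
\]
satisfy the assumptions of Lemma \ref{lem:row}. This proves (a).

For (b), let $T'$ be a maximal $r$-separated subset of $T$ in the Euclidean norm, so that $|T'|\le(3/r)^d$. Partition $T$ into sets $T_x\subset x+rB_2^d$ with $x\in T_x$, for $x\in T'$. Set $\Psi'_x=\sup_{x'\in T_x}\Psi_{x'}$. These functions are still $1$-Lipschitz with respect to $\rho$. By \eqref{eq:contraction},
\[
\E\Big|\sup_{x\in T}\Psi_x(\Gamma x)-\max_{x\in T'}\Psi'_x(\Gamma x)\Big|\le r\,\E\sup_{v\in B_2^d}|\Gamma v|_1\le\frac{3r}{\sqrt\kappa}=\frac\kappa5 .
\]
The same estimate holds for $\widetilde\Gamma$, because $\widetilde\Gamma(x')-\widetilde\Gamma(x)=\GG(x'-x)$ on $T$. Next, for any vectors $y(x)\in\R^m$, the maximum of $\Psi_x'(y(x))$ over $T'$ differs from
\begin{equation}\label{eq:soft}
\frac1{\beta m}\log\sum_{x\in T'}\exp\big(\beta m\Psi'_x(y(x))\big)
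\end{equation}
by at most $\log|T'|/(\beta m)\le\kappa/5$.

It remains to compare the expectations of \eqref{eq:soft} for $y(x)=\Gamma x$ and $y(x)=\widetilde\Gamma(x)$. Fix $i$. Let $y(x;t)$ be the vector that agrees with $\widetilde\Gamma(x)$ in the coordinates $j<i$, agrees with $\Gamma x$ in the coordinates $j>i$, and has $i$-th coordinate $t$. Condition on all the rows other than the $i$-th, and put
\[
\phi_x(t)=m\big(\Psi'_x(y(x;t))-\Psi'_x(y(x;0))\big),\qquad\nu_x\propto\exp\big(\beta m\Psi'_x(y(x;0))\big).
\]
Each $\phi_x$ is $1$-Lipschitz and bounded by $1$. By Lemma \ref{lem:row}, changing the $i$-th coordinate from $U_x$ to $V_x$ changes the expectation of \eqref{eq:soft} by at most $\kappa/(5\beta m)$. Summing over $i$ and collecting the five errors proves (b). The variant with $\GG x$ is proved in the same way, with $V_x=\inr{G,x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
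We may assume that $\eps<1$. Apply Proposition \ref{prop:cell} with $\kappa=\eps/3$. The map $\pi$ splits $A$ into at most $\exp(\kappa^3d)\le\exp(\kappa^2m)$ cells. On each cell, both suprema change by at most $1/m$ when one pair of corresponding rows of $\Gamma$ and $\GG$ is changed. By bounded differences, with probability at least $1-4\exp(-\kappa^2m)$ all these suprema are within $\kappa$ of their means. The means differ by at most $\kappa$. Taking the maximum over the cells proves the theorem, as $m\ge\eps/\delta$ may be assumed to be large.
\end{proof}

\section{Proof of Theorem \ref{thm:structure}}

We may assume that $\eps<1$. Let $\kappa=\eps/9$ and take $\pi$ from Proposition \ref{prop:cell}. By decreasing $\delta$ we can make $m$ as large as we need in terms of $\kappa$. The functions
\[
\Psi_x(y)=\dist_\rho\big(y,\Lambda_x+w(A)B_2^m\big)
\]
form an admissible family with values in $[0,1]$. It suffices to show that for each cell $T=A\cap\pi^{-1}(z)$,
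\begin{equation}\label{eq:goal}
\E\sup_{x\in T}\Psi_x\big(\widetilde\Gamma(x)\big)\le7\kappa .
\end{equation}
Indeed, Proposition \ref{prop:cell}(b), bounded differences and the union bound over the cells then give $\sup_{x\in A}\Psi_x(\Gamma x)\le9\kappa$ with probability at least $1-2\exp(-\kappa^2m)$.

\vspace{0.5em}\noindent
\emph{Step 1: a decoupled sample.}
Let $g$ be a standard gaussian vector in $\R^m$, independent of $\Gamma$. For $0\le r\le2$, the coordinates of $\Gamma z+rg$ are iid, with a law $H_r$ whose second moment is at most $5$. By Chebyshev's inequality,
\[
\E\,\W_1(\mu_{\Gamma z+rg},H_r)\le\int_\R\min\Big\{\sqrt{\frac{H_r(1-H_r)}m},\,2H_r(1-H_r)\Big\}\,dt\le\frac{C\log(em)}{\sqrt m}.
\]
As functions of $r$, the two measures are Lipschitz in $\W_1$, with constants $|g|_1$ and $1$. Using a finite grid in $[0,2]$, we find that for large $m$ the event
\[
\Omega=\Big\{\sup_{0\le r\le2}\W_1(\mu_{\Gamma z+rg},H_r)\le\kappa\Big\}
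\]
has probability at least $1-\kappa$. For $x\in T$ and $r=\|x-z\|_2$, Proposition \ref{prop:cell}(a) gives $\W_1(H_r,F_x)\le\kappa$. For large $m$, Lemma \ref{lem:clip} gives $\W_1(F_x,\mu_{\lambda^x})\le\kappa$. Hence on $\Omega$,
\begin{equation}\label{eq:fresh}
\dist_\rho\big(\Gamma z+\|x-z\|_2\,g,\ \Lambda_x\big)\le3\kappa\qquad\text{for every }x\in T .
\end{equation}
With probability at least $1-2\kappa$, the vector $a=\Gamma z$ satisfies $\P_g(\Omega\mid a)\ge1/2$. Fix such an $a$.

\vspace{0.5em}\noindent
\emph{Step 2: comparison.}
Let
\[
S=\{(x-z,y):x\in T,\ y\in\R^m,\ \Psi_x(a+y)>4\kappa\}.
\]
We claim that with $\GG$-probability at least $1-\kappa$, no pair $(x-z,\GG(x-z))$ belongs to $S$. We may assume that $S$ is non-empty.

On $\Omega$, \eqref{eq:fresh} shows that $\Psi_x(a+\|x-z\|_2\,g+u)\le4\kappa$ whenever $x\in T$ and $\|u\|_2\le w(A)+\kappa\sqrt m$. So the function
\[
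f(g)=\inf_{(v,y)\in S}\big\|\,\|v\|_2\,g-y\big\|_2
\]
has a median that is at least $w(A)+\kappa\sqrt m$. It is $2$-Lipschitz, so its variance is at most $4$, and $\E f\ge w(A)+\kappa\sqrt m-2$. Since $w(T-z)=w(T)\le w(A)$, Lemma \ref{lem:gordon} yields
\[
\E\inf_{(v,y)\in S}\|\GG v-y\|_2\ge\kappa\sqrt m-3 .
\]
This infimum is a $2$-Lipschitz function of $\GG$. By Chebyshev's inequality it is positive with probability at least $1-\kappa$ when $m$ is large, which proves the claim.

Thus $\sup_{x\in T}\Psi_x(\widetilde\Gamma(x))\le4\kappa$ with probability at least $1-3\kappa$, and \eqref{eq:goal} follows. \qed

\section{The Wasserstein distance}

\subsection{Proof of Theorem \ref{thm:main}(a)}

Fix $0<\eps<1$. For the upper bound, choose $M\ge1$ for which $\tau_p(M)\le\eps$ and Lemma \ref{lem:tails} applies. Use Theorem \ref{thm:structure} with accuracy $\min\{(\eps/M)^p,\alpha/2\}$. By \eqref{eq:clip}, with probability tending to one, every $x\in A$ has some $\lambda\in\Lambda_x$ with
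\[
\big|[\Gamma x]_M-[\lambda]_M\big|_p\le\frac{w(A)}{\sqrt m}+2\eps .
\]
By Lemmas \ref{lem:clip} and \ref{lem:tails}, removing the two truncations and passing from $\mu_\lambda$ to $F_x$ costs at most $5\eps$. This holds outside an event of probability at most $\eps+o(1)$.

For the lower bound it is enough to treat $p=1$. Now let $M=1/\eps$, and apply Proposition \ref{prop:cell} with $\kappa=\min\{\eps^2,\alpha/2\}$. By gaussian concentration, one of the at most $\exp(\kappa^2m)$ cells $T$ of $A$ satisfies $w(T)\ge w(A)-\kappa\sqrt{2m}$. Since $X$ is centred,
\[
\E\sup_{x\in T}\frac1m\sum_{i=1}^m\widetilde\Gamma(x)_i=\frac{w(T)}{\sqrt m} .
\]
Also, $\E\sup_{x\in T}|\widetilde\Gamma(x)|_2^2\le2+8\,\E\|\GG\|_{\rm op}^2/m\le C(\alpha)$, and $|t-[t]_M|\le t^2/M$. So truncating the coordinates at level $M$ changes the left-hand side by at most $C(\alpha)\eps$.

The function $y\mapsto\frac1{2Mm}\sum_i[y_i]_M$ is $1$-Lipschitz with respect to $\rho$. By Proposition \ref{prop:cell}(b) and bounded differences,
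\[
\sup_{x\in T}\frac1m\sum_{i=1}^m[\inr{X_i,x}]_M\ge\frac{w(A)}{\sqrt m}-C(\alpha)\eps-o(1).
\]
Finally, $[\,\cdot\,]_M$ is $1$-Lipschitz and $|\E[\inr{X,x}]_M|\le\eps$. Hence the left-hand side is at most $\sup_{x\in A}\W_1(F_{m,x},F_x)+\eps$. \qed

\subsection{Proof of Theorem \ref{thm:main}(b)}

Here constants may depend on $\alpha$, $p$ and $B$. Fix a sequence of orthogonal projections $P$, and put $Q=\|PX\|_2^2/d$ and $q=\E Q\le1$. We must show that $\E|Q-q|\to0$. Since $\E|Q-q|\le2q$, we may assume that $P$ has rank at least $2$. The main step is to prove that
\begin{equation}\label{eq:cov}
\sup_{\|\xi\|_2\le2}\big|\Cov(\cos\inr{X,\xi},Q)\big|\to0 ,
\end{equation}
which we do by testing the assumption on small spheres.

Take a sequence $\xi=\ell x_0$ with $x_0\in S^{d-1}$ and $0\le\ell\le2$. Fix $|\eta|\le1/4$ and $0<t<1$, and set
\[
\psi(r)=1+\eta\big(\cos(\ell r)-\E\cos\inr{X,\xi}\big),\qquad\phi(r)=\int_0^r\psi,\qquad\psi_0=\psi(\inr{X,x_0}).
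\]
Both $|\psi'|$ and the oscillation of $\psi$ are at most $1/2$, so
\begin{equation}\label{eq:taylor}
|\phi(r+h)-\phi(r)-\psi(r)h|\le|h|^p\qquad\text{for all }r,h\in\R .
\end{equation}
Let $E$ be the intersection of the range of $P$ with $x_0^\perp$, and put
\[
A=\big\{\sqrt{1-t^2}\,x_0+tv:v\in E\cap S^{d-1}\big\},\qquad D(x)=\int\phi\,d(F_{m,x}-F_x).
\]
Then $w(A)\le t\sqrt{qd}$, and $\|x-x_0\|_2\le2t$ for $x\in A$.

\vspace{0.5em}\noindent
\emph{Step 1: an upper bound on $D$.}
Let $p'>2$ be the exponent conjugate to $p$. Applying \eqref{eq:taylor} along an optimal coupling gives
\[
D(x)\le\|\psi(\inr{X,x})\|_{L_{p'}}\W_p(F_{m,x},F_x)+\W_p^p(F_{m,x},F_x).
\]
Since $\E\psi_0=1$, we have $\|\psi_0\|_{L_{p'}}\le1+C\eta^2$. For $x\in A$, the difference $\psi(\inr{X,x})-\psi_0$ is bounded by $1$ and has $L_2$ norm at most $t$. Its $L_{p'}$ norm is therefore at most $t^{2/p'}$. By the assumption of the theorem,
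\begin{equation}\label{eq:upD}
\sup_{x\in A}D(x)\le(1+C\eta^2+t^{2/p'})\,t\sqrt{q/\alpha}+Ct^p+o(1).
\end{equation}

\vspace{0.5em}\noindent
\emph{Step 2: a lower bound on $D$.}
Let $Y_i=\psi(\inr{X_i,x_0})X_i-\E\psi_0X$ and $\overline Y=\frac1m\sum_iY_i$. By Lemma \ref{lem:tails}, for large $d$ we have $\sup_{v\in B_2^d}|\Gamma v|_p\le C$ with probability at least $1/2$. On that event \eqref{eq:taylor} gives
\[
\big|D(x)-D(x_0)-\inr{\overline Y,x-x_0}\big|\le Ct^p\qquad\text{for }x\in A .
\]
Both $D(x_0)$ and $\inr{\overline Y,x_0}$ are centred with variance $O(1/m)$. So on the same event,
\[
\sup_{x\in A}D(x)\ge t\|P_E\overline Y\|_2-Ct^p-o(1).
\]
Expand $\|P_E\overline Y\|_2^2$. The covariance of $Y_1$ has bounded operator norm, so the off-diagonal sum is centred with variance $O(d/m^2)$. By (T), the law of large numbers applies to the diagonal terms. Moreover, $\E\|P_EY_1\|_2^2=d\,\E\psi_0^2Q+O(1)$, by \eqref{eq:bessel} and because $P-P_E$ has rank at most one. Hence
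\[
\|P_E\overline Y\|_2^2=\alpha^{-1}\E\psi_0^2Q+o(1).
\]

\vspace{0.5em}\noindent
\emph{Step 3: conclusion.}
Compare Step 2 with \eqref{eq:upD}, divide by $t$, and let first $d\to\infty$ and then $t\to0$. As $p>1$, this gives
\[
\limsup_{d\to\infty}\,(\E\psi_0^2Q-q)\le C\eta^2 .
\]
On the other hand, $\E\psi_0^2Q-q\ge2\eta\Cov(\cos\inr{X,\xi},Q)$. Using both signs of $\eta$ and letting $\eta\to0$ proves \eqref{eq:cov}.

Now average \eqref{eq:cov} over $\xi=PG/\sqrt d$, where $G$ is independent of $X$. This vector has norm at most $2$ with probability tending to one, and the covariance is always bounded by $2$. Since $\E_G\cos\inr{X,\xi}=e^{-Q/2}$, we obtain
\[
\E\,(Q-q)(e^{-q/2}-e^{-Q/2})=-\Cov(e^{-Q/2},Q)\to0 .
\]
The integrand is non-negative, and it is at least $c(\eps)|Q-q|$ when $|Q-q|\ge\eps$. Therefore $\E|Q-q|\to0$. \qed

\subsection{Proof of Theorem \ref{thm:BY}}

The inequality `$\ge$' in \eqref{eq:SW2} follows from Theorem \ref{thm:main}(a) with $p=1$. If $|I|\le\eta m$, then coupling $F_{m,x}$ with $F_x$ and looking only at the rows in $I$ gives
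\[
\W_2(F_{m,x},F_x)\ge\frac{\|\Gamma_Ix\|_2}{\sqrt m}-M\sqrt\eta-\tau_2(M).
\]
So under (U), equation \eqref{eq:SW2} implies (R).

It remains to prove the upper bound under (R). The large coordinates of $\Gamma x$ are no longer negligible. We show that they are produced by one component of $x$, while the deviation of the other coordinates is produced by the orthogonal component.

Fix $0<\eps<1$ and let $\eta_0$ be the corresponding value in (R). Splitting the rows into blocks shows that on the event in (R) we have $\|\Gamma\|_{\rm op}^2\le Dm$, where $D=D(\eta_0,\alpha)$. Put $J=\lceil D/\eps^2\rceil$ and choose $M_1\ge1$ with $\tau_2(M_1)\le\eps$ for every $d$. Given $M_j$, let
\[
\eps_j=\min\{\eps^2/M_j^2,\alpha/2\},
\]
and let $c_j$ be the constant in Theorem \ref{thm:structure} for the accuracy $\eps_j$. Choose $0<\eta_j\le\min\{\eta_0,\eps_j\}$ with $\eta_j\log(3e/(\eps\eta_j))\le c_j/2$, and then choose $M_{j+1}>M_j$ with $D/M_{j+1}^2\le\eta_j$.

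\vspace{0.5em}\noindent
\emph{Step 1: a union bound.}
For $I\subset\{1,\dots,m\}$ let $E_I$ be the span of $(X_i)_{i\in I}$. Let $N_I$ be an $\eps$-net of the unit ball of $E_I$ that has at most $(3/\eps)^{|I|}$ points and depends only on $(X_i)_{i\in I}$. For $z\in N_I$ and $s\in\eps\mathbb N\cap(0,3]$ put
\[
A_{z,s}=\{x\in S^{d-1}:\|x-z\|_2\le s\},
\]
and note that $w(A_{z,s})\le s\sqrt d$ if this set is non-empty.

Suppose that $|I|\le\eta_jm$, and replace the rows in $I$ by independent copies. The resulting matrix is independent of $N_I$, and the replacement moves each $\Gamma x$ by at most $\eta_j\le\eps_j$ in $\rho$. Apply Theorem \ref{thm:structure} to that matrix. There are at most $(3/\eps)\exp(c_jm/2)$ triples $(I,z,s)$. So with probability tending to one, for all $j\le J$, $|I|\le\eta_jm$, $z\in N_I$, all $s$ and all $x\in A_{z,s}$,
\begin{equation}\label{eq:caps}
\dist_\rho\big(\Gamma x,\Lambda_x+s\sqrt d\,B_2^m\big)\le2\eps_j .
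\end{equation}

\vspace{0.5em}\noindent
\emph{Step 2: splitting a direction.}
Work on the intersection of this event with the one in (R). Fix $x\in S^{d-1}$ and put $y=\Gamma x$. Since $|y|_2^2\le D$, there is $j\le J$ for which
\[
\frac1m\sum_{i=1}^my_i^2\,1_{\{M_j<|y_i|\le M_{j+1}\}}\le\eps^2 .
\]
The set $I=\{i:|y_i|>M_{j+1}\}$ has at most $\eta_jm$ elements. Write $x=x'+x''$ with $x'\in E_I$ and $x''\perp E_I$. By (R),
\[
|y1_I|_2^2=\frac{\|\Gamma_Ix'\|_2^2}m\le(1+\eps)\frac dm\|x'\|_2^2 .
\]
There are $z\in N_I$ and $s\le\|x''\|_2+2\eps$ with $x\in A_{z,s}$. Write $[\,\cdot\,]$ for $[\,\cdot\,]_{M_j}$. By \eqref{eq:caps} and \eqref{eq:clip}, some $\lambda\in\Lambda_x$ satisfies
\[
\big|[y]-[\lambda]\big|_2\le(\|x''\|_2+2\eps)\sqrt{d/m}+3\eps .
\]
Now decompose
\[
y-\lambda=y1_I+([y]-[\lambda])1_{I^c}+e,\qquad e=(y-[y])1_{I^c}+([\lambda]-\lambda)-[\lambda]1_I .
\]
Each of the three terms in $e$ has $|\cdot|_2$-norm at most $\eps$. The first two terms of $y-\lambda$ have disjoint supports, and $\|x'\|_2^2+\|x''\|_2^2=1$. Therefore
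\[
|y-\lambda|_2\le\sqrt{d/m}+C(\alpha)\eps .
\]
By Lemma \ref{lem:clip}, $\W_2(\mu_\lambda,F_x)\le3\eps$ for large $m$, which completes the proof. \qed

\section{Other proofs}

\subsection{Proof of Corollary \ref{cor:escape}}

Fix $\eps>0$ and choose $M\ge1$ with $\tau_2(M)\le\eps$ for every $d$. By Lemma \ref{lem:clip}, for large $m$ every $\lambda\in\Lambda_x$ satisfies $|\lambda|_2\ge1-3\eps$, and hence $|[\lambda]_M|_2\ge1-4\eps$. Apply Theorem \ref{thm:structure} with accuracy $\min\{\eps^2/M^2,\alpha/2\}$. By \eqref{eq:clip}, with probability tending to one, for every $x\in A$,
\[
|\Gamma x|_2\ge\big|[\Gamma x]_M\big|_2\ge1-\frac{w(A)}{\sqrt m}-6\eps .\eqno\qed
\]

\subsection{Proof of Proposition \ref{prop:examples}}

Let $X$ be log-concave. Its marginals have uniformly bounded fourth moments, which gives (U). Gu\'edon and Milman \cite{GM} proved that an isotropic log-concave vector $Y$ in $\R^k$ satisfies
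\[
\P\big(\big|\,\|Y\|_2-\sqrt k\,\big|\ge t\sqrt k\big)\le C\exp\big(-c\sqrt k\min\{t^3,t\}\big)\qquad\text{for }t\ge0 .
\]
Applied to $Y=PX$, this gives $\Theta(X)\le Cd^{-1/6}$. Applied to $Y=X$, it gives (T) and $\max_{i\le m}|\,\|X_i\|_2^2/d-1|=o(1)$.

For (R) we may add rows and assume that $m\ge d$. Let $k=\lfloor\eta m\rfloor\le d$. The restricted isometry theorem of Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT}, combined with the last estimate, states that with probability tending to one,
\[
\max_{|I|\le k}\|\Gamma_I\|_{\rm op}^2\le(1+o(1))d+C\sqrt{kd}\,\log(em/k).
\]
Taking $\eta$ small proves (R).

Now let the coordinates of $X$ be independent copies of $\zeta$. Given $\eps>0$, write $\zeta=\zeta'+\zeta''$, where $\zeta'$ is a centred truncation of $\zeta$. We may arrange that $|\zeta'|\le M$, $\E\zeta'^2\le1$ and $\E\zeta''^2\le\eps^2$. Decompose $X$ and $\Gamma$ accordingly. The marginals of $X'$ have fourth moments at most $C(M)$, and $\operatorname{Var}\|PX'\|_2^2\le C(M)d$. The marginals of $X''$ have $L_2$ norm at most $\eps$, and $\E|\,\|PX\|_2^2-\|PX'\|_2^2|\le2\eps d$. As $\eps$ is arbitrary, (U) and (MP) follow.

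Assume finally that $\E\zeta^4<\infty$, and put $S=\|X\|_2^2-d$. By the central limit theorem and the convergence of second moments, $S^2/d$ is uniformly integrable. On the event $\{S>d\}$, whose probability tends to zero, we have $\|X\|_2^2\le2S^2/d$. This gives (T) with $B=\sqrt2$.

By \cite{YBK}, an $n\times d$ matrix with iid centred entries of variance $\sigma^2$ and finite fourth moment has norm $(1+o(1))\sigma(\sqrt n+\sqrt d)$ when $n/d$ has a positive limit. Thus $\|\Gamma''\|_{\rm op}\le C(\alpha)\eps\sqrt d$ with probability tending to one. Also, for $|I|=\lfloor\eta m\rfloor$ the median of $\|\Gamma'_I\|_{\rm op}$ is at most $(1+o(1))(\sqrt d+\sqrt{\eta m})$. By Talagrand's inequality for convex Lipschitz functions \cite{BLM}, this norm exceeds its median by $\eps\sqrt d$ with probability at most $4\exp(-c\eps^2d/M^2)$. If $\eta$ is small enough, the union bound over $I$ proves (R). \qed

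\end{document}
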